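# Symmetric subgroup orbits on the flag scheme: a short unconditional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group scheme with an involution $\theta$ over a $\mathbb Z[1/2]$-scheme. Hayashi proved, under a "local constancy hypothesis", that the $G^\theta$-orbits on the flag scheme are parametrized by a finite étale scheme and are affinely embedded. We give a short proof that uses no classification of orbits or tori and does not need the hypothesis. We also show that the hypothesis always holds.

## 1. Introduction

Let $S$ be a scheme over $\mathbb Z[1/2]$, let $G$ be a reductive group scheme over $S$, and let $\theta$ be an automorphism of $G$ with $\theta^2=1$. Put $K=G^\theta$, and let $\mathcal B$ be the scheme of Borel subgroups of $G$. Throughout, a *point* has values in an arbitrary $S$-scheme. Sheaves, images, quotients and the word "locally" refer to the fppf topology.

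Two Borel subgroups are *in standard position* if their intersection locally contains a maximal torus of $G$ [SGA3, XXVI, 4.5.1]. Put
$$X=\{B'\in\mathcal B:\ B'\text{ and }\theta(B')\text{ are in standard position}\},\qquad V=K\backslash X,$$
and let $rt:X\to V$ be the quotient map. In [H] these two sheaves are called $\mathcal B_G^{\theta\text{-std}}$ and $\operatorname{rtype}_\emptyset(G,\theta)$.

**Theorem.**

1. *The sheaf $V$ is represented by a finite étale $S$-scheme.*
2. *If $S=\operatorname{Spec}F$ with $F$ algebraically closed, then $rt$ induces a bijection $K(F)\backslash\mathcal B(F)\to V(F)$, and its fibres are the $K$-orbits in $\mathcal B$.*
3. *For every $v\in V(S)$, the inclusion of $X_v=rt^{-1}(v)$ in $\mathcal B$ is an affine immersion.*

### Previous results

The classical description of the orbits is due to Matsuki [M], Springer [Sp] and Richardson–Springer [RS]. Beilinson and Bernstein proved that the orbits are affinely embedded in characteristic zero [HMSW, Proposition 4.1]. Over a base, Hayashi and Januszewski treated $\theta$-stable parabolic subgroups [HJ, Theorem 4.1.7], and Hayashi treated $\mathrm{SL}_3$ [H0].

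The best general result I know is Hayashi's [H, Theorem 1.8], and his is the only proof of it that I know. He proves (2), and he proves (3) assuming (1). He proves (1) under the following assumption.

> **Local constancy hypothesis.** For every $\theta$-stable maximal torus $H$ over an étale $S$-scheme, the group $W_K(G,H)=N_K(H)/(H\cap K)$ is finite étale.

He also proves (1) when, at every geometric point, the orbit of $B'$ is determined by the relative position of $B'$ and $\theta(B')$ [H, Variant 1.10].

His main proof starts from the Richardson–Springer classification of $\theta$-stable tori by restricted root data. It spreads this classification over the base, after descending and lifting the open orbit. It then uses the hypothesis to spread out the classification of the orbits themselves.

### What is new

The Theorem holds with no extra hypothesis, so it contains [H, Theorem 1.8]. The proof uses neither classification. It also needs no restricted roots, no open orbit and no preliminary theorem on tori.

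The idea is to let the involution vary together with the Borel subgroup. There are three steps.

- Taking a square root moves the involution into the normalizer of one fixed torus.
- A computation in that torus shows that the conjugacy classes of pairs form a finite étale scheme $P$.
- The locus where two involutions are conjugate is the image of a smooth scheme and also of a proper scheme. Hence $V$ is open and closed in $P$.

The proof ends in §4. Section 5 derives the local constancy hypothesis and Hayashi's theorem on tori as corollaries, and treats open and closed subgroups of $K$.

Several ideas are borrowed. Lemma 1 is a version over a base of Springer's normal form [Sp, §4]. The scheme $P$ is modelled on the one-sided parameter space of Adams and du Cloux [AdC, §9]. Statements like Lemma 3 are known for cocycles of finite groups of invertible order [DHKM, Proposition 1.1 and Appendix A]; we give a direct proof and do not use those results. The deduction of (3) from (1) follows Beilinson and Bernstein, as in [H].

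## 2. Standard facts

Besides the duality between diagonalizable groups and their character groups [SGA3, VIII], the proof uses five facts.

**(F1) Descent** [SGA1, VIII; EGA IV, 2.7.1, 17.7.3]. If a morphism from a sheaf to a scheme is, locally on the target, a finite étale morphism of schemes, then it is one globally. The same holds for affine immersions. We may therefore localize $S$ freely in proving (1) and (3).

**(F2) Splitting** [SGA3, XXII, §§2–3 and 5.8.3]. The scheme $\mathcal B$ is smooth and proper over $S$. Any two pairs consisting of a Borel subgroup and a maximal torus in it are locally conjugate. After localizing $S$, the group $G$ is split, so there is such a pair $(B,T)$ with $T$ split and
$$B=U\rtimes T,\qquad N_G(T)=\coprod_{w\in W}T\dot w,\qquad \mathcal B=G/B.$$
Here $U$ is the unipotent radical of $B$, and $W$ is the finite Weyl group. In particular $N_G(B)=B$, and every maximal torus in $B$ is locally $U$-conjugate to $T$.

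**(F3) Bruhat cells** [SGA3, XXII, §§5.5–5.7; J, II.1 and II.13]. Let $U^-$ be the unipotent subgroup opposite to $U$. The groups $U_w=U\cap\dot wU\dot w^{-1}$ and $U'_w=U\cap\dot wU^-\dot w^{-1}$ are products of root groups, and $U=U'_wU_w$. The cells $B\dot wB$ are pairwise disjoint subschemes of $G$, and the map
$$U'_w\times T\times U\longrightarrow B\dot wB,\qquad (u',t,u)\longmapsto u't\dot wu$$
is an isomorphism. We use three consequences.

- **(a)** Each $B\dot wB\to G$ is an affine immersion, because both schemes are affine over $S$.
- **(b)** If $n,n'$ are points of $N_G(T)$ and $n'\in UnU$, then $n'=n$. Indeed, multiplying by $U$ on either side changes neither the cell nor the coordinate $t$.
- **(c)** For a point $n$ of $N_G(T)$, every point of $U_n=U\cap nUn^{-1}$ has a unique square root in $U_n$.

To see (c), note that $U_n$ is locally some $U_w$. Ordering its roots by height gives a central series with quotients $\mathbb G_a$. Square roots exist uniquely in $\mathbb G_a$ because $2$ is invertible. This property passes to central extensions, since $(fa)^2=f^2a^2$ for central $a$.

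**(F4) Fixed points** [E, Proposition 3.4]. If $\mathbb Z/2$ acts on a smooth separated $S$-scheme, its fixed points form a smooth closed subscheme. (The lifts of a fixed point across an affine square-zero thickening form an affine space. The midpoint of a lift and its image is a fixed lift.)

**(F5) Steinberg's theorem** [St, Theorem 7.2]. Every automorphism of a connected linear algebraic group over an algebraically closed field preserves some Borel subgroup.

## 3. Three lemmas

Regard $\theta$ as a section of $G\rtimes\mathbb Z/2$, so that $\theta g\theta^{-1}=\theta(g)$. Then $K$ is the centralizer of $\theta$ in $G$. From now on, an *involution* means a point $x$ of the coset $G\theta$ with $x^2=1$.

A *standard pair* $(x,B')$ consists of an involution $x$ and a Borel subgroup $B'$ such that $B'$ and $xB'x^{-1}$ are in standard position. The group $G$ acts on standard pairs by conjugation. Put
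$$P=\{\text{standard pairs}\}/G,$$
and write $[x,B']$ for the class of a pair.

Localize $S$ and fix $(B,T)$ as in (F2). Since $(\theta(B),\theta(T))$ is locally conjugate to $(B,T)$, we may assume that some section $\delta$ of $G\theta$ normalizes $B$ and $T$, and hence $U$. The points of $G\theta$ normalizing $T$ then form the scheme
$$N=N_G(T)\delta=\coprod_{w\in W}Tn_w,\qquad n_w=\dot w\delta.$$
Right multiplication by $\delta$ shows that (a), (b) and (c) hold with $G\theta$, $N$, $n_w$ in place of $G$, $N_G(T)$, $\dot w$.

For every point $x$ of $G\theta$,
$$B\text{ and }xBx^{-1}\text{ are in standard position}\iff x\text{ lies in the sheaf }UNU=\coprod_w Bn_wB.\tag{$*$}$$
Indeed, if $x=unu'$, both Borel subgroups contain $uTu^{-1}$. Conversely, suppose both contain a maximal torus $T'$. Then $T'$ and $x^{-1}T'x$ lie in $B$. So locally $T'=uTu^{-1}$ and $x^{-1}T'x=u'^{-1}Tu'$ with $u,u'\in U$, which gives $u^{-1}xu'^{-1}\in N$.

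Let $J=\{n\in N:n^2=1\}$, with $T$ acting by conjugation.

**Lemma 1.** *The map $n\mapsto[n,B]$ induces an isomorphism $J/T\to P$.*

*Proof.* We first prove surjectivity. Every standard pair is locally conjugate to a pair $(x,B)$. By $(*)$, locally $x\in UnU$ with $n\in N$. Since $x=x^{-1}$, we have $n^{-1}\in UnU$, so $n^2=1$ by (b).

Conjugating by $U$, we may assume $x=un$ with $u\in U$. The equation $x^2=1$ now reads $nun^{-1}=u^{-1}$. In particular $u$ lies in $U_n$, a group normalized by $n$. Let $r$ be the square root of $u$ in $U_n$ given by (c). Both $nrn^{-1}$ and $r^{-1}$ are square roots of $u^{-1}$ in $U_n$, so they are equal. Therefore
$$rnr^{-1}=r^2n=x,$$
and $[x,B]=[n,B]$.

For injectivity, let $n,n'\in J$ and suppose that $g$ conjugates $(n,B)$ to $(n',B)$. Then $g\in B$, say $g=ut$ with $u\in U$ and $t\in T$. So $n'=u(tnt^{-1})u^{-1}$, and (b) gives $n'=tnt^{-1}$. ∎

**Lemma 2.** *The sheaf $P$ is represented by a finite étale $S$-scheme.*

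*Proof.* By Lemma 1 it suffices to treat $(J\cap Tn)/T$ for each $n=n_w$. The locus of $S$ where $n^2\in T$ is open and closed, because $T$ is open and closed in $N_G(T)$. Outside this locus $J\cap Tn$ is empty. So assume $n^2\in T(S)$.

Conjugation by $n$ is then an automorphism $\sigma$ of $T$ with $\sigma^2=1$, and it fixes $n^2$. After localizing, $\sigma$ comes from an automorphism of the character lattice. Put $d(a)=a\sigma(a)^{-1}$. For $a,t\in T$,
$$(tn)^2=t\sigma(t)\,n^2,\qquad a(tn)a^{-1}=d(a)\,tn.$$
Thus $(J\cap Tn)/T$ is the fibre over $n^{-2}$ of the homomorphism of diagonalizable groups
$$\nu:T/d(T)\longrightarrow T^\sigma,\qquad t\longmapsto t\sigma(t).$$

The kernel of $\nu$ is killed by $2$, since $t\sigma(t)=1$ implies $t^2=d(t)$. So is the cokernel, since $t=\sigma(t)$ implies $t^2=\nu(t)$. Both are therefore finite products of copies of $\mu_2$, and so are finite étale.

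It follows that the image of $\nu$ is open and closed in $T^\sigma$, and that $\nu$ is a torsor over its image under a finite étale group. Hence $\nu$ is finite étale, and so is its fibre over $n^{-2}$. ∎

**Lemma 3.** *Let $x,y$ be involutions over $S$. There is an open and closed subscheme $E(x,y)\subset S$ with the following property: a morphism $S'\to S$ factors through $E(x,y)$ if and only if $x$ and $y$ are locally $G$-conjugate over $S'$.*

*Proof.* The transporter $\{g\in G:gxg^{-1}=y\}$ is the fixed scheme of the map $G\to G$, $g\mapsto ygx$, whose square is the identity. It is smooth by (F4), so its image $E$ in $S$ is open. The transporter is an fppf cover of $E$, so $E$ has the stated property. It remains to show that $E$ is closed.

Let $\mathcal B^x\subset\mathcal B$ be the closed subscheme of Borel subgroups normalized by $x$. A Borel subgroup is in standard position with itself, so $B'\mapsto[x,B']$ defines a morphism $\mathcal B^x\to P$. Define $\mathcal B^y\to P$ in the same way. Since $P$ is separated by Lemma 2, the scheme
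$$Z=\mathcal B^x\times_P\mathcal B^y$$
is closed in $\mathcal B\times_S\mathcal B$. So $Z$ is proper over $S$, and it suffices to show that its image is $E$.

Work over a geometric point $s$ of $S$. If $Z_s$ has a point $(B',B'')$, then $[x,B']=[y,B'']$. So $x_s$ and $y_s$ are locally conjugate, and $s$ lies in $E$. Conversely, suppose $y_s=gx_sg^{-1}$. By (F5), $x_s$ normalizes some Borel subgroup $B'$, and then $(B',gB'g^{-1})$ is a point of $Z_s$. ∎

## 4. Proof of the Theorem

**(1)** A Borel subgroup $B'$ lies in $X$ exactly when $(\theta,B')$ is a standard pair. An element conjugating one such pair to another centralizes $\theta$, so it lies in $K$. Hence $B'\mapsto[\theta,B']$ identifies $V$ with the subsheaf of $P$ consisting of the classes $[x,B']$ with $x$ locally conjugate to $\theta$.

By Lemmas 1 and 2, after localizing $S$, the scheme $P$ is a disjoint union of finitely many sections $[x_1,B],\dots,[x_m,B]$. Lemma 3 then gives
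$$V\cong\coprod_{i=1}^m E(\theta,x_i),$$
which is finite étale over $S$.

**(2)** Over an algebraically closed field $F$, any two Borel subgroups contain a common maximal torus, so $X(F)=\mathcal B(F)$. Every fppf cover of $\operatorname{Spec}F$ has a section, so $V(F)=K(F)\backslash\mathcal B(F)$. By the definition of the quotient, the fibre of $rt$ through $B'$ is $K/(K\cap B')$, the orbit of $B'$.

**(3)** For $w\in W$, let $Y_w\subset\mathcal B$ be the subsheaf of Borel subgroups that are locally of the form $gBg^{-1}$ with $g^{-1}\theta g\in Bn_wB$. This condition on $g$ is invariant under left multiplication by $K$ and right multiplication by $B$. By $(*)$,
$$X=\coprod_w Y_w,\qquad V=\coprod_w K\backslash Y_w.$$

The pullback of $Y_w\to\mathcal B$ along the cover $G\to\mathcal B$ equals the pullback of $Bn_wB\to G\theta$ along $g\mapsto g^{-1}\theta g$. So $Y_w\to\mathcal B$ is an affine immersion, by (a) and (F1).

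Locally on $S$, the section $v$ lies in a single $K\backslash Y_w$. By (1), $v:S\to V$ is an open and closed immersion. Hence $X_v$ is open and closed in $Y_w$, and $X_v\to\mathcal B$ is an affine immersion. ∎

## 5. Complements

The following corollary proves the local constancy hypothesis and recovers [H, Theorem 1.2].

**Corollary.**

1. *For every $\theta$-stable maximal torus $H$, the group $W_K(G,H)$ is finite étale.*
2. *Let $\mathrm{Tor}^\theta$ be the scheme of $\theta$-stable maximal tori. Then $K\backslash\mathrm{Tor}^\theta$ is finite étale. Its geometric points are the $K$-conjugacy classes of such tori.*

*Proof.* Conjugation by $N_G(T)$ induces an action of $W$ on $P=J/T$, which preserves $V$.

For the first assertion, localize and take $T=H$, so that $\theta\in J(S)$. A point $g$ of $N_G(T)$ fixes the class of $\theta$ in $J/T$ if and only if, locally, $tg\in K$ for some $t\in T$. Thus $W_K(G,H)$ is the stabilizer in $W_S$ of a section of the finite étale scheme $P$. It is therefore open and closed in $W_S$.

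For the second, every maximal torus is locally of the form $gTg^{-1}$, and it is $\theta$-stable if and only if $g^{-1}\theta g\in J$. The map $g\mapsto g^{-1}\theta g$ identifies $K\backslash G$ with the sheaf of local conjugates of $\theta$. Hence
$$K\backslash\mathrm{Tor}^\theta\cong\{n\in J: n\text{ is locally conjugate to }\theta\}/N_G(T)=V/W.$$
This is finite étale. Its geometric points are described as in the proof of (2). ∎

Hayashi remarks that his results extend to open and closed subgroups of $K$ under the corresponding hypothesis [H, Remark 1.11]. That extension is also unconditional.

**Proposition.** *The Theorem holds with $K$ replaced by any open and closed subgroup scheme $K'\subset K$.*

*Proof.* The proofs of (2) and (3) are unchanged, so we need only show that $K'\backslash X$ is finite étale. By the Theorem, $X$ is locally a finite disjoint union of orbits $K/L$, where $L=K\cap B'$ and $B'\in X(S)$.

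*The stabilizers.* By Lemma 1, $L$ is locally isomorphic to the centralizer in $B$ of some $n\in J(S)$. Let $\sigma$ denote conjugation by $n$. By (b), if $ut$ centralizes $n$, then so do $t$ and $u$. Hence $L\cong U_n^\sigma\rtimes T^\sigma$.

The group $U_n^\sigma$ has connected fibres, because the morphism $u\mapsto u\sqrt{u^{-1}\sigma(u)}$ retracts $U_n$ onto it. The group $T^\sigma$ is smooth by (F4) and locally diagonalizable, so it is locally the product of a torus and a finite constant group $A$. Thus locally $L=L^0\rtimes A$, where $L^0$ has connected fibres.

*The quotient $K/K'$.* The group $K$ is smooth and affine over $S$, and $K'$ is open and closed in it. So $K/K'$ is a separated étale algebraic space of finite type over $S$.

By (F4) and (F5), $\mathcal B^\theta\to S$ is smooth and surjective, so locally there is a $\theta$-stable $B'$. Its orbit $K/L$ is open and closed in $X$ and lies in $\mathcal B^\theta\subset X$. It is therefore proper over $S$, and so is the $A$-torsor $K/L^0$ over it. Since $L^0\subset K'$, the scheme $K/L^0$ surjects onto $K/K'$. Hence $K/K'$ is proper, and so it is a finite étale scheme. By inversion, so is $K'\backslash K$.

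*Conclusion.* For any orbit $K/L$, the group $L^0$ acts trivially on the finite étale scheme $K'\backslash K$. Hence $K'\backslash K/L=(K'\backslash K)/A$, which is finite étale. ∎

## References

- [AdC] J. Adams and F. du Cloux, *Algorithms for representation theory of real reductive groups*, J. Inst. Math. Jussieu 8 (2009); arXiv:0807.3093.
- [DHKM] J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, *Moduli of Langlands parameters*, arXiv:2009.06708.
- [E] B. Edixhoven, *Néron models and tame ramification*, Compositio Math. 81 (1992).
- [EGA IV] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 24 (1965) and 32 (1967).
- [H] T. Hayashi, *Uniform decomposition of the flag scheme by a symmetric subgroup action*, arXiv:2410.04119.
- [H0] T. Hayashi, *$\mathrm{SO}(3)$-homogeneous decomposition of the flag scheme of $\mathrm{SL}_3$ over $\mathbb Z[1/2]$*, arXiv:2111.07905.
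- [HJ] T. Hayashi and F. Januszewski, *Families of twisted $\mathcal D$-modules and arithmetic models of Harish-Chandra modules*, preprint (numbering as cited in [H]).
- [HMSW] H. Hecht, D. Miličić, W. Schmid and J. A. Wolf, *Localization and standard modules for real semisimple Lie groups I*, Invent. Math. 90 (1987).
- [J] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.
- [M] T. Matsuki, *The orbits of affine symmetric spaces under the action of minimal parabolic subgroups*, J. Math. Soc. Japan 31 (1979).
- [RS] R. W. Richardson and T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).
- [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
- [SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. 151–153, Springer, 1970.
- [Sp] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).
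- [St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
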